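\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand{\BF}{\mathbb F}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\len}{\operatorname{length}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Retractions onto special cycles]{Retractions of supersingular Rapoport--Zink spaces onto their special cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

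\section{Introduction}

The basic locus in the reduction of a Shimura variety is uniformized by a Rapoport--Zink space. In certain cases the reduced scheme $\CN$ of this space is known to be a union of Deligne--Lusztig varieties, indexed by a Bruhat--Tits building. For ${\rm GU}(1,n-1)$ this was proved by Vollaard and Vollaard--Wedhorn \cite{V,VW} at an inert prime, and by Rapoport, Terstiege and Wilson \cite{RTW} at a ramified prime. For spinor groups it is due to Howard and Pappas \cite{HP}. A general framework is given in \cite{GH,GHN}. Much of the interest in these spaces comes from the special cycles of Kudla and Rapoport \cite{KR}, whose intersection numbers have since been computed, see for instance \cite{LZ,HLSY}.

These descriptions give the pieces of $\CN$ and the pattern in which they meet. They produce no morphisms out of $\CN$, and they say little about the way a special cycle sits in $\CN$. Over the complex numbers this is transparent: the ball retracts holomorphically onto each totally geodesic sub-ball, and the retractions onto discs separate points. We show that both statements hold for $\CN$, in all three cases above, after passing to the perfection. The retraction is given by a formula in terms of lattices. It involves a twist by a power of Frobenius which varies from point to point.

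We begin with the local results. We refer to the ramified unitary, inert unitary and spinor cases as (R), (I) and (O). In each case there is a hermitian or quadratic space $C$ of dimension $n$ over a $p$-adic field with ring of integers $\CO$. The points of $\CN$ over $\BF=\overline\BF_p$ are certain lattices $M$ in the unramified base change $\breve C$ of $C$, which carries a Frobenius $\tau$; see section \ref{s:moduli}. A finitely generated $\CO$-submodule $L\subset C$, of any rank, is \emph{integral} if it is contained in its dual $L^\sharp$. It defines the reduced special cycle $\CZ(L)\subset\CN$, whose points are the lattices $M\subset\breve L^\sharp$. In particular $\CZ(0)=\CN$, and the closed Bruhat--Tits stratum of a vertex lattice $\Lambda$ is $\CN_\Lambda=\CZ(\Lambda^\sharp)$. The strata of dimension one are projective lines in case (R), Fermat curves of degree $p+1$ in case (I), and pairs of projective lines in case (O).

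\begin{theorem}\label{main}
Let $L\subset C$ be integral.

\smallskip\noindent
i) The formula
\begin{equation}\label{formula}
r_L(M)=\tau^{-k}\big((M\cap\breve L^\sharp)+\breve L\big),\qquad k=\len\, M/(M\cap \breve L^\sharp),
\end{equation}
defines a morphism of perfect schemes $r_L\colon\CN^\pf\to\CZ(L)^\pf$ which is the identity on $\CZ(L)^\pf$. If $L+L'$ is integral, then $r_L\circ r_{L'}=r_{L+L'}$.

\smallskip\noindent
ii) Suppose that $\dim\CN\ge1$. The retractions onto the strata of dimension one separate the points of $\CN$. After perfection, every quasi-compact closed subscheme of $\CN$ is a closed subscheme of a finite product of these curves.

\smallskip\noindent
iii) Let $H$ be any contravariant functor from perfect $\BF$-schemes to abelian groups. Then
\[
{\varprojlim_{\Lambda\subset L^\sharp}}^{\!i}\; H(\CN_\Lambda^\pf)=0\qquad\text{for all } i>0,
\]
where $\Lambda$ runs over vertex lattices. Consequently, for every finite abelian group $A$ and every $j$,
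\[
H^j_{\text{\'et}}(\CZ(L),A)=\varprojlim_{\Lambda\subset L^\sharp}H^j_{\text{\'et}}(\CN_\Lambda,A).
\]

\smallskip\noindent
iv) In case {\rm (R)} the scheme $\CN$ is simply connected. In case {\rm (I)}, for $n\ge3$, a finite group is the Galois group of a connected \'etale covering of $\CN$ if and only if it is generated by its elements of order prime to $p$.
\end{theorem}

Part iii) says that the Bruhat--Tits spectral sequence degenerates for a reason which has nothing to do with weights. The group $A$ may have order divisible by $p$. Along the way we show that every closed stratum is a tower of fibrations in curves, with sections after perfection. In case (I) we describe its fundamental group as an iterated semidirect product, generated by fundamental groups of Fermat curves (Theorem \ref{pi1}).

The first case in which the twist in \eqref{formula} matters is a stratum of dimension two. In case (R) this surface has the affine chart
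\[
(a-a^p)(c-c^p)=(b-b^p)^2
\]
in the space of symmetric $2\times2$-matrices, and it contains the stratum $a=b=0$. Away from this line, the untwisted projection to it is the Schur complement $c-b^2/a$. The equation shows that this function is regular along the line. But its value there is $c^p$, and not $c$.

Several ingredients have precedents. The operation $M\mapsto(M\cap\breve L^\sharp)+\breve L$ is a form of Tits's projection in a building \cite{T}. On an open Deligne--Lusztig variety of Coxeter type, the projection to a smaller one goes back to Lusztig \cite{Lu}. In case (O) the strata are Ogus's period spaces for supersingular K3 surfaces, and fibrations of one such space over the next appear in the work of Liedtke \cite{Li} and of Bragg and Lieblich \cite{BL}. In case (I) the strata of dimension two are surfaces of lines on Fermat threefolds. Projections from cone points of such threefolds were used by Cheng \cite{C}, and earlier, for complex cubics, by Roulleau \cite{Ro}. The spectral sequence in iii) was studied with $\overline\BQ_\ell$-coefficients by Muller \cite{Mu}. The use of commuting idempotents to prove acyclicity on a building is an idea of Schneider--Stuhler and Meyer--Solleveld \cite{SS,MS}. What is new here is that the twisted projections fit together on the whole space, for every special cycle, together with the consequences ii)--iv).

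We should be clear about the limits of the method. It does not solve the general problem of describing basic loci: it uses in an essential way that $M$ has index at most one in $M+\tau M$, and so it does not apply to other signatures. Moreover, the retractions are defined on perfections of reduced loci. We make no claim about the formal schemes.

We turn to the global results. Let $\CM^{ss}$ be the supersingular locus of a Shimura variety for ${\rm GU}(1,n-1)$ as in \cite[\S7]{RTW} or \cite[\S6]{VW}, with sufficiently small level away from $p$. It is a finite disjoint union of quotients $\Gamma\backslash\CN$.

\begin{theorem}\label{global}
(i) Let $\Gamma_L$ be the stabilizer in $\Gamma$ of an integral module $L$. After perfection, $\Gamma_L\backslash\CZ(L)$ is a retract of the covering $\Gamma_L\backslash\CN$ of $\Gamma\backslash\CN$.

\smallskip\noindent
(ii) The normalization of an irreducible component of $\CM^{ss}$ has a finite radicial morphism to a product of projective lines if $p$ is ramified, and to a product of Fermat curves of degree $p+1$ if $p$ is inert.

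\smallskip\noindent
(iii) If $p$ is inert and $n\ge3$, the least genus of a smooth projective curve with a non-constant morphism to $\CM^{ss}$ is $p(p-1)/2$.
\end{theorem}

\medskip\noindent
{\bf Notation.} The prime $p$ is odd. We write $\sigma$ for the Frobenius of the Witt ring $W(\BF)$, and $X^\pf$ for the perfection of an $\BF$-scheme $X$. Passing to $X^\pf$ changes neither the $\BF$-points nor the \'etale site. The symbol $A\subset^kB$ means that $B/A$ has length $k$.

\section{The moduli spaces}\label{s:moduli}

We treat the following three cases together.

\smallskip\noindent
(R) $\CO$ is the ring of integers of a ramified quadratic extension of $\BQ_p$, and $C$ is a hermitian space over this extension. We put $\breve\CO=\CO\otimes_{\BZ_p}W(\BF)$, $\tau={\rm id}\otimes\sigma$ and $\delta=0$. The form is extended $W(\BF)$-bilinearly. The scheme $\CN$ is the one denoted by $\bar\CN^0_{\rm red}$ in \cite{RTW}.

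\smallskip\noindent
(I) $\CO=W(\BF_{p^2})$, and $C$ is a hermitian space over $\CO[1/p]$ without self-dual lattices. We put $\breve\CO=W(\BF)$, $\tau={\rm id}\otimes\sigma^2$ and $\delta=1$. The form is extended by $(x\otimes a,y\otimes b)=a\sigma(b)(x,y)$. The scheme $\CN$ is the reduced locus of the part of height zero of the space in \cite{VW}. Our form is that of \cite{V} multiplied by $p^{-1}$.

\smallskip\noindent
(O) $\CO=\BZ_p$, and $C$ is the quadratic space of special quasi-endomorphisms of \cite{HP}, which has no self-dual lattice. We put $\breve\CO=W(\BF)$, $\tau={\rm id}\otimes\sigma$ and $\delta=0$. The scheme $\CN$ is the reduced locus of the space $p^\BZ\backslash{\rm RZ}$ of \cite{HP}.

\smallskip
Let $\varpi$ be a uniformizer of $\CO$ and $\BF_q$ its residue field. For an $\CO$-module $A$ put $\breve A=A\otimes_\CO\breve\CO$. For a submodule $A$ of $C$, let $A^\sharp=\{x\in C\mid (x,A)\subset\CO\}$, and similarly in $\breve C$. A \emph{vertex lattice} is a lattice $\Lambda\subset C$ with $\varpi\Lambda\subset\Lambda^\sharp\subset\Lambda$. The form $\varpi(\,,\,)$ makes
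\[
V_\Lambda=\Lambda/\Lambda^\sharp
\]
a non-degenerate space over $\BF_q$. It is symplectic in case (R), hermitian of odd dimension in case (I), and non-split orthogonal of even dimension in case (O).

Let $V$ be any space over $\BF_q$ of one of these three kinds. Extend the form to $V_\BF$ by the same rule as above, put $U^\perp=\{x\mid (x,U)=0\}$, and let $\Phi$ be the $q$-Frobenius. Then $U^{\perp\perp}=U$ in cases (R) and (O), and $U^{\perp\perp}=\Phi U$ in case (I). We define $Y_V$ to be the reduced closed subscheme of a Grassmannian with
\[
Y_V(\BF)=\{U\subset V_\BF\mid U^\perp\subset^\delta U,\ \dim (U+\Phi U)/U\le1\}.
\]
In case (I) the second condition follows from the first, since $U^\perp\subset U\cap\Phi U$. The Frobenius $\Phi$ is an endomorphism of $Y_V$ and an automorphism of $Y_V^\pf$.

The next theorem collects what we use from \cite[\S\S2--6]{RTW}, from \cite{V,VW}, and from \cite[\S\S5--6]{HP}.

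\begin{theorem}\label{known}
(a) The scheme $\CN$ is separated, locally of finite type over $\BF$ and equidimensional, and
\[
\CN(\BF)=\{\text{$\breve\CO$-lattices } M\subset\breve C\mid M^\sharp\subset^\delta M,\ \len\,(M+\tau M)/M\le1\}.
\]

\noindent
(b) For $M\in\CN(\BF)$ there is a vertex lattice $\Lambda(M)$ with $\sum_{i\ge0}\tau^iM=\breve\Lambda(M)$.

\smallskip\noindent
(c) For a vertex lattice $\Lambda$, the lattices $M\subset\breve\Lambda$ are the points of a reduced closed subscheme $\CN_\Lambda$. These subschemes form a locally finite covering of $\CN$. The map $M\mapsto M/\breve\Lambda^\sharp$ is induced by an isomorphism $\CN_\Lambda\cong Y_{V_\Lambda}$.

\smallskip\noindent
(d) The scheme $Y_V$ has pure dimension equal to the Witt index of $V$. In dimension one it is $\BP^1$ in case {\rm (R)}, the Fermat curve of degree $p+1$ in case {\rm (I)}, and $\BP^1\sqcup\BP^1$ in case {\rm (O)}.

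\smallskip\noindent
(e) In cases {\rm (R)} and {\rm (I)}, $Y_V$ is normal and irreducible, $\CN$ is connected, and the poset $\CT$ of vertex lattices triangulates the building of ${\rm SU}(C)$.
\end{theorem}

In case (R), with $n$ even and $C$ split, this triangulation is obtained from the usual one by bisecting certain edges \cite[Proposition 3.4]{RTW}. By (b), a non-empty intersection $\CN_\Lambda\cap\CN_{\Lambda'}$ is the stratum $\CN_{\Lambda\cap\Lambda'}$.

\section{The pointwise retraction}

Let $L\subset C$ be integral, and let $\CT_L$ be the poset of vertex lattices contained in $L^\sharp$. We put
\[
\CZ(L)=\bigcup_{\Lambda\in\CT_L}\CN_\Lambda .
\]
Since $\breve L^\sharp$ is stable under $\tau$, Theorem \ref{known}(b) shows that the points of $\CZ(L)$ are the lattices $M\subset\breve L^\sharp$, that is, those with $L\subset M^\sharp$. This is the usual description of the points of a special cycle, see \cite{KR,Sh,HP}. If $L$ has rank $n$, then $\CT_L$ is finite.

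For any lattice $M\subset\breve C$ put
\[
M_L=(M\cap\breve L^\sharp)+\breve L,\qquad k_L(M)=\len\, M/(M\cap\breve L^\sharp),\qquad r_L(M)=\tau^{-k_L(M)}M_L .
\]
We have $r_L(\tau M)=\tau\, r_L(M)$, and $r_L(M)=M$ for $M\in\CZ(L)(\BF)$.

There is a parallel construction for a space $V$ over $\BF_q$ and a totally isotropic subspace $W\subset V$. We also write $W$ for $W_\BF$. For $U\subset V_\BF$ put
\[
U_W=\big((U\cap W^\perp)+W\big)/W,\qquad k_W(U)=\dim U/(U\cap W^\perp),\qquad \rho_W(U)=\Phi^{-k_W(U)}U_W .
\]
Here $U_W$ and $\rho_W(U)$ are subspaces of $(W^\perp/W)_\BF$.

\begin{lemma}\label{trans}
If $L'\subset L$, then $r_L\circ r_{L'}=r_L$. If $W'\subset W$, then $\rho_{W/W'}\circ\rho_{W'}=\rho_W$.
\end{lemma}

\begin{proof}
Let $B'\subset B\subset A\subset A'$ and $M$ be submodules of some module, and put $M'=(M\cap A')+B'$. By the modular law $M'\cap A=(M\cap A)+B'$. Hence
\[
(M'\cap A)+B=(M\cap A)+B,\qquad M'/(M'\cap A)\cong(M\cap A')/(M\cap A).
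\]
The first identity says that the untwisted operations compose as claimed. The second says that the exponents of Frobenius add up.
\end{proof}

\begin{lemma}\label{vertex}
Let $\Lambda$ be a vertex lattice and let $L$ be integral.

\smallskip\noindent
(i) $\Lambda_L=(\Lambda\cap L^\sharp)+L$ is a vertex lattice in $\CT_L$.

\smallskip\noindent
(ii) The image $W$ of $L\cap\Lambda$ in $V_\Lambda$ is totally isotropic, and there is a canonical isometry $W^\perp/W\cong V_{\Lambda_L}$.

\smallskip\noindent
(iii) Let $c=\len\,\Lambda^\sharp/(\Lambda^\sharp\cap L^\sharp)$. For $M\in\CN_\Lambda(\BF)$ and $U=M/\breve\Lambda^\sharp$ we have $\breve\Lambda_L^\sharp\subset r_L(M)\subset\breve\Lambda_L$ and
\[
r_L(M)/\breve\Lambda_L^\sharp=\Phi^{-c}\rho_W(U).
\]

\noindent
(iv) If $\varpi L\subset\Lambda^\sharp$, then $\Lambda+L$ is a vertex lattice.
\end{lemma}

\begin{proof}
(i) The lattice $\Lambda\cap L^\sharp$ is the dual of $\Lambda^\sharp+L$. Therefore
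\[
\Lambda_L^\sharp=(\Lambda^\sharp+L)\cap L^\sharp=(\Lambda^\sharp\cap L^\sharp)+L ,
\]
and this lies between $\varpi\Lambda_L$ and $\Lambda_L$.

(ii) The preimage of $W$ in $\Lambda$ is $\Lambda\cap(L+\Lambda^\sharp)$. Its dual is $\Lambda^\sharp+(\Lambda\cap L^\sharp)$. Thus $W^\perp$ is the image of $\Lambda\cap L^\sharp$, and it contains $W$. Both $W^\perp/W$ and $V_{\Lambda_L}$ are the quotient of $\Lambda\cap L^\sharp$ by $(\Lambda^\sharp\cap L^\sharp)+(\Lambda\cap L)$, with the form induced by $\varpi(\,,\,)$.

(iii) Since $M\supset\breve\Lambda^\sharp$, the image of $M\cap\breve L^\sharp$ in $V_{\Lambda,\BF}$ is $U\cap W^\perp$. Hence $M_L/\breve\Lambda_L^\sharp=U_W$. The chain
\[
M\supset(M\cap\breve L^\sharp)+\breve\Lambda^\sharp\supset M\cap\breve L^\sharp
\]
shows that $k_L(M)=k_W(U)+c$.

(iv) The form $\varpi(\,,\,)$ is integral on $\Lambda+L$, and $(\Lambda+L)^\sharp\subset\Lambda^\sharp\subset\Lambda+L$.
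\end{proof}

\section{The Deligne--Lusztig varieties}\label{s:DL}

In this section $V$ is a space over $\BF_q$ as in section \ref{s:moduli}, of Witt index $d$. We denote by $a$ the common dimension of the subspaces $U\in Y_V(\BF)$. By an \emph{isotropic vector} we mean a non-zero isotropic vector of $V$, so it is rational over $\BF_q$. For $W=\BF_qe$ we write $U_e$ and $\rho_e$.

\begin{lemma}\label{parity}
Let $e$ be an isotropic vector and let $U\in Y_V(\BF)$. Then $e\in U$ if and only if $U\subset e^\perp$. Moreover $U_e\in Y_{e^\perp/e}(\BF)$.
\end{lemma}

\begin{proof}
Since $e$ is rational, $U\subset e^\perp$ is equivalent to $e\in U^\perp$. So we have to exclude that $e\in U\setminus U^\perp$, which can only happen in case (I). In that event $U=U^\perp+\BF e$. Both summands lie in $e^\perp$, so $e\in U^\perp$ after all.

It follows that $\dim U_e=a-1$, whether or not $e\in U$. We have $(U_e)^\perp=(U^\perp)_e\subset U_e$, and the codimension is $\delta$ by a dimension count. The operation $A\mapsto A_e$ does not increase the codimension of an inclusion. Hence $(U\cap\Phi U)_e$ has codimension at most one in $U_e$, and it is contained in $U_e\cap\Phi U_e$.
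\end{proof}

The next proposition is the main point of the paper.

\begin{proposition}\label{key}
For an isotropic vector $e$, the map
\[
\Phi\circ\rho_e\colon\ U\longmapsto
\begin{cases}
U_e&\text{if } e\notin U,\\
\Phi(U/e)&\text{if } e\in U,
\end{cases}
\]
is a morphism $Y_V\to Y_{e^\perp/e}$.
\end{proposition}

\begin{proof}
Since $Y_V$ is reduced, it suffices to show that we get a morphism to the Grassmannian of $e^\perp/e$. This is clear on the open set where $e\notin U$, because there also $U\not\subset e^\perp$.

Let $U_0$ be a point with $e\in U_0\subset e^\perp$. Choose a basis
\[
v_0=e,\ v_1,\dots,v_{a-1},\ w_0,\ w_1,\dots,w_{b-1}
\]
of $V$ over $\BF_q$ such that all its members except $w_0$ lie in $e^\perp$, and such that the $w_j$ span a complement of $U_0$. This is possible because, for any basis of $e^\perp/e$, the subspace $U_0/e$ has a complement spanned by basis vectors. A point $U$ near $U_0$ has a unique basis of the form
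\[
u_i=v_i+\sum_j t_{ij}w_j,\qquad 0\le i<a .
\]
Then $e\in U$ means that row $0$ of the matrix $(t_{ij})$ vanishes, and $U\subset e^\perp$ means that column $0$ vanishes.

The dimension of $(U+\Phi U)/U$ is the rank of $(t_{ij}-t_{ij}^q)$. Hence on $Y_V$
\[
(t_{00}-t_{00}^q)(t_{ij}-t_{ij}^q)=(t_{i0}-t_{i0}^q)(t_{0j}-t_{0j}^q).
\]
Put $\epsilon(t)=1-t^{q-1}$. Let $\Omega\subset Y_V$ be the open neighbourhood of $U_0$ on which $\epsilon$ is invertible at all entries of row $0$ and column $0$. On $\Omega$ we obtain, for $i,j\ge1$,
\begin{equation}\label{g}
t_{i0}t_{0j}=t_{00}\,g_{ij},\qquad\text{where }\ g_{ij}=(t_{ij}-t_{ij}^q)\,\frac{\epsilon(t_{00})}{\epsilon(t_{i0})\,\epsilon(t_{0j})} .
\end{equation}
The functions $g_{ij}$ are regular on $\Omega$. We claim that on $\Omega$ the map in question is given by the matrix $(t_{ij}-g_{ij})_{i,j\ge1}$.

Suppose that $t_{00}\neq0$ at $U$. Then $e\notin U$, and $U\cap e^\perp$ has the basis $u_i-(t_{i0}/t_{00})u_0$, $i\ge1$. So $U_e$ has the matrix $t_{ij}-t_{i0}t_{0j}/t_{00}=t_{ij}-g_{ij}$.

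Suppose that $t_{00}=0$ at $U$. By \eqref{g}, row $0$ or column $0$ vanishes, and by Lemma \ref{parity} both do. Then $e\in U$ and $t_{ij}-g_{ij}=t_{ij}^q$. This is the matrix of $\Phi(U/e)$.
\end{proof}

For a totally isotropic $W\subset V$ we identify $Y_{W^\perp/W}$ with the closed subset of those $U\in Y_V$ which lie in $W^\perp$.

\begin{corollary}\label{rho}
The map $\rho_W$ is a morphism $Y_V^\pf\to Y_{W^\perp/W}^\pf$, and it is the identity on $Y^\pf_{W^\perp/W}$.
\end{corollary}

\begin{proof}
For $\dim W=1$ this follows from Proposition \ref{key}. The general case follows by induction, using Lemma \ref{trans}.
\end{proof}

\begin{proposition}\label{fibres}
For every $U'\in Y_{e^\perp/e}(\BF)$, the fibre $\rho_e^{-1}(U')$ is a union of irreducible curves, all of which pass through the point $U'$.
\end{proposition}

\begin{proof}
By Theorem \ref{known}(d), every irreducible component of the fibre has dimension at least one. So it suffices to show that the complement of the point $U'$ in the fibre contains no complete curve. On this complement $e\notin U$, and the space $A=(U\cap e^\perp)+\BF e$ is fixed. The subspace $U\cap e^\perp$ varies in the affine space of complements of $\BF e$ in $A$, so it is constant on a complete curve. Once it is fixed, $U$ varies in the affine space of those lines in $V_\BF/(U\cap e^\perp)$ which are not contained in the image of $e^\perp$. So $U$ is constant as well.
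\end{proof}

\begin{proposition}\label{separate}
Let $d\ge2$, and let $U\ne U'$ be points of $Y_V$. There is an isotropic vector $e$ with $\rho_e(U)\ne\rho_e(U')$.
\end{proposition}

\begin{proof}
Assume the contrary. Call an isotropic vector \emph{general} if it lies in neither $U$ nor $U'$. By Lemma \ref{parity}, two isotropic vectors in $U$ are orthogonal, and likewise for $U'$. The space $V$ contains three pairwise non-orthogonal isotropic vectors. Hence general vectors exist.

Let $e$ be general. Then $A=U\cap e^\perp$ and $A'=U'\cap e^\perp$ are hyperplanes in the $a$-dimensional space $A+\BF e=A'+\BF e$. In particular $\dim U\cap U'\ge a-2$. If $A\ne A'$, then $e\in A+A'$. If $A=A'$, then $A=U\cap U'$, and so $e\in(U\cap U')^\perp=U^\perp+U'^\perp$. In both cases $e\in U+U'$. This holds trivially for the other isotropic vectors. Since the isotropic vectors span $V$, we get
\[
V_\BF=U+U',\qquad \dim V\le a+2 .
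\]
Now $\dim V-a$ equals $d$ in cases (R) and (I), and $d+1$ in case (O). So we are in case (R) or (I), with $d=2$ and $\dim U\cap U'=a-2$.

It follows that $U\cap U'=A\cap A'\subset e^\perp$ for general $e$. By Lemma \ref{parity} the inclusion $U\cap U'\subset e^\perp$ also holds for the other isotropic vectors. Therefore $U\cap U'=0$ and $a=2$, which leaves only case (R).

Write a vector $e\in V$ as $u+u'$ with $u\in U$ and $u'\in U'$. If $e$ is general, then $e\in A+A'$, so $u\in A$ and $(u,u')=(u,e)=0$. Otherwise $u=0$ or $u'=0$. Thus the quadratic form $u+u'\mapsto(u,u')$ on $V_\BF$ vanishes on $V$, and hence identically. This is absurd, since $U$ and $U'$ are in perfect duality.
\end{proof}

\section{Retractions onto special cycles}

\begin{lemma}\label{glue}
Let $X$ and $X'$ be reduced separated schemes, locally of finite type over $\BF$, and let $X=\bigcup X_i$ be a locally finite covering by reduced closed subschemes. Suppose that a map $X(\BF)\to X'(\BF)$ is induced on each $X_i(\BF)$ by a morphism $X_i^\pf\to X'^\pf$. Then it is induced by a unique morphism $X^\pf\to X'^\pf$.
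\end{lemma}

\begin{proof}
Morphisms between such perfections are determined by their effect on $\BF$-points. So the question is local on $X$, and by induction we may assume that $X=X_1\cup X_2$. The scheme $X^\pf$ is the pushout of $X_1^\pf$ and $X_2^\pf$ along their scheme-theoretic intersection. This intersection is reduced, because a sum of two radical ideals in a perfect ring is radical. The two morphisms therefore agree on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, i)]
By Lemma \ref{vertex} and Corollary \ref{rho}, the restriction of $r_L$ to $\CN_\Lambda(\BF)$ is induced by a morphism
\begin{equation}\label{strata}
\Phi^{-c}\circ\rho_W\colon\ \CN_\Lambda^\pf\longrightarrow\CN_{\Lambda_L}^\pf\subset\CZ(L)^\pf .
\end{equation}
By Lemma \ref{glue}, $r_L$ is a morphism on $\CN^\pf$. We have already noted that it fixes the points of $\CZ(L)$.

Let $L+L'$ be integral. If $M\subset\breve L'^\sharp$, then also $r_L(M)\subset\breve L'^\sharp$, because $L\subset L'^\sharp$. Hence $r_L\circ r_{L'}$ takes values in $\CZ(L+L')$. By Lemma \ref{trans},
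\[
r_L\circ r_{L'}=r_{L+L'}\circ r_L\circ r_{L'}=r_{L+L'} .\qedhere
\]
\end{proof}

\begin{corollary}
(i) Every finite \'etale covering of $\CZ(L)$ extends to $\CN$. Restriction from $\CN$ to $\CZ(L)$ is split surjective on \'etale cohomology with constant coefficients.

\smallskip\noindent
(ii) If $L'\subset L$ are integral of rank $n$, the map ${\rm CH}_*(\CZ(L))[1/p]\to{\rm CH}_*(\CZ(L'))[1/p]$ is split injective.
\end{corollary}

\begin{proof}
Part (i) is immediate. In (ii) both schemes are proper. The morphism $r_L$ descends to a morphism from $\CZ(L')$ to a Frobenius twist of $\CZ(L)$, whose restriction to $\CZ(L)$ is an iterated relative Frobenius. The latter induces an isomorphism on Chow groups with $p$ inverted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, ii)]
We say that a vertex lattice $\Lambda$ \emph{separates} two points if the retraction $r_{\Lambda^\sharp}$ onto $\CN_\Lambda$ takes different values at them. Let $M\neq M'$ be points of $\CN$.

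We first find some $\Lambda$ which separates them. Put $L_0=\Lambda(M)^\sharp$, and choose a chain of lattices $L_0\supset L_1\supset\dots\supset L_s$ with successive quotients of length one and with $L_s\subset M'^\sharp$. Then $r_{L_i}(M)=M$ for all $i$, and $r_{L_s}(M')=M'$. Let $i$ be minimal such that $M''=r_{L_i}(M')$ differs from $M$. If $i=0$, take $\Lambda=\Lambda(M)$. Otherwise put
\[
\Lambda=\Lambda(M'')+L_{i-1}.
\]
Since $\varpi L_{i-1}\subset L_i\subset\Lambda(M'')^\sharp$, this is a vertex lattice by Lemma \ref{vertex}(iv). It lies in $L_i^\sharp$. The stratum $\CN_\Lambda$ contains $M''$, and it contains $r_{L_{i-1}}(M'')=r_{L_{i-1}}(M')=M$. By Lemma \ref{trans},
\[
r_{\Lambda^\sharp}(M')=r_{\Lambda^\sharp}(M'')=M''\ne M=r_{\Lambda^\sharp}(M).
\]

Every vertex lattice containing $\Lambda$ also separates $M$ and $M'$, again by Lemma \ref{trans}. As $\CN$ is equidimensional, we may thus assume that $\dim\CN_\Lambda\ge1$. If $\dim\CN_\Lambda\geq2$, apply Proposition \ref{separate} to the images of $M$ and $M'$ in $Y_{V_\Lambda}$, and let $\Lambda'\subset\Lambda$ be the preimage of $e^\perp$. On $\CN_\Lambda$ the retraction onto $\CN_{\Lambda'}$ is $\rho_e$, so $\Lambda'$ separates $M$ and $M'$. Repeating this, we arrive at a stratum of dimension one.

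Let $Z\subset\CN$ be reduced, quasi-compact and closed. It is proper, being contained in finitely many strata. Since $Z\times Z$ is noetherian, finitely many retractions onto curves separate the points of $Z$. Their product descends, after a Frobenius twist of the target, to a morphism on $Z$ which is injective on $\BF$-points. This morphism is finite and radicial, hence a universal homeomorphism onto its image. It therefore becomes a closed immersion after perfection \cite[Lemma 3.8]{BS}.
\end{proof}

We prepare the proof of iii). Let $\mathcal C$ be the full subcategory of $\BF$-schemes whose objects are the $\CN_\Lambda^\pf$. We work in the category of abelian presheaves on $\mathcal C$. For $X\in\mathcal C$, the presheaf $\BZ[X]\colon S\mapsto\BZ[{\rm Hom}(S,X)]$ satisfies ${\rm Hom}(\BZ[X],H)=H(X)$, so it is projective.

Define a presheaf $P(L)$ as follows: $P(L)(S)$ is the free abelian group on the morphisms $S\to\CN^\pf$ which factor through $\CN_\Lambda^\pf$ for some $\Lambda\in\CT_L$. Let $L'\supset L$ be integral. By \eqref{strata}, composition with $r_{L'}$ is an idempotent endomorphism of $P(L)$, with image $P(L')$.

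\begin{proposition}\label{proj}
The presheaf $P(L)$ is projective.
\end{proposition}

\begin{proof}
Assume first that $L$ has rank $n$. Let $\Sigma$ be a set of lattices $L'$ with $L\subset^1L'$, such that $L_\Sigma=L+\sum_{L'\in\Sigma}L'$ is integral. By part i) of the theorem, the idempotents $r_{L'}$, $L'\in\Sigma$, commute. Hence
\[
Q(L,\Sigma)=P(L)\Big/\sum_{L'\in\Sigma}P(L')
\]
is a direct summand of $P(L)$. We prove that $Q(L,\Sigma)$ is projective, by induction on the length of $L^\sharp/L$ and, for fixed $L$, by descending induction on the cardinality of $\Sigma$. The case $\Sigma=\emptyset$ is the assertion.

We may assume that $Q(L,\Sigma)\neq0$. Then there is $\Lambda_0\in\CT_L$ such that $\Lambda_0^\sharp$ contains no member of $\Sigma$. We have $\varpi L_\Sigma\subset L\subset\Lambda_0^\sharp$. By Lemma \ref{vertex}(iv), $\Lambda=\Lambda_0+L_\Sigma$ is a vertex lattice, and it belongs to $\CT_L$.

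If $\Lambda^\sharp=L$, then $P(L)=\BZ[\CN_\Lambda^\pf]$ is projective, and so is its summand $Q(L,\Sigma)$.

Otherwise choose $L_1$ with $L\subset^1L_1\subset\Lambda^\sharp$. Then $L_1\notin\Sigma$, since $\Lambda^\sharp\subset\Lambda_0^\sharp$. The lattice $L_1+L_\Sigma$ is integral, since $L_1\subset\Lambda^\sharp$ and $L_\Sigma\subset\Lambda$. So $r_{L_1}$ commutes with all $r_{L'}$, $L'\in\Sigma$, and gives a decomposition
\[
Q(L,\Sigma)\cong Q\big(L,\Sigma\cup\{L_1\}\big)\oplus Q\big(L_1,\{L_1+L'\mid L'\in\Sigma\}\big).
\]
Both summands are projective by induction.

Now let $L$ be arbitrary. Fix a lattice $C_0\subset C$. The lattices $L_m=L+\varpi^mC_0$ are integral for large $m$, and $P(L)$ is the increasing union of the $P(L_m)$. Each of these is projective and is a direct summand of the next. So $P(L)$ is a direct sum of projectives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, iii)]
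Consider the complex $B_\bullet\to P(L)$ with
\[
B_i=\bigoplus_{\Lambda_0\subsetneq\dots\subsetneq\Lambda_i\ \text{in}\ \CT_L}\BZ[\CN_{\Lambda_0}^\pf]
\]
and the simplicial differential. Its value on $S$ is a direct sum, over the basis elements $\varphi$ of $P(L)(S)$, of the augmented chain complexes of the posets
\[
\{\Lambda\in\CT_L\mid\varphi(S)\subset\CN_\Lambda\}.
\]
Each of these posets has a least element, because a non-empty intersection of strata is a stratum. So $B_\bullet$ is a projective resolution of $P(L)$. The complex ${\rm Hom}(B_\bullet,H)$ is the standard one computing the derived limits. By Proposition \ref{proj},
\[
{\varprojlim_{\Lambda\in\CT_L}}^{\!i}\;H(\CN_\Lambda^\pf)={\rm Ext}^i(P(L),H)=0\qquad(i>0).
\]

For the same reason, the constant sheaf $A$ on $\CZ(L)$ is resolved by the direct images of the constant sheaves on the schemes $\coprod_{\Lambda_0\subsetneq\dots\subsetneq\Lambda_i}\CN_{\Lambda_0}$, which are finite over $\CZ(L)$. This gives a spectral sequence
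\[
E_2^{ij}={\varprojlim_{\Lambda\in\CT_L}}^{\!i}\;H^j_{\text{\'et}}(\CN_\Lambda,A)\ \Longrightarrow\ H^{i+j}_{\text{\'et}}(\CZ(L),A).
\]
By what we have just proved, it is concentrated in the column $i=0$.
\end{proof}

\begin{remark}
Since $P(L)$ is projective, the resolution $B_\bullet$ is split. So the corresponding homology groups vanish for all covariant functors as well.
\end{remark}

\section{Fundamental groups}

In this section we are in case (R) or (I).

\begin{lemma}\label{exact}
Let $f\colon Y\to Y'$ be a morphism between perfections of normal irreducible projective varieties. Suppose that $f$ has a section $s$ and that its fibres over $\BF$-points are connected. Let $y\in Y'(\BF)$ and $F=f^{-1}(y)$. Then
\[
\pi_1(F,s(y))\longrightarrow\pi_1(Y,s(y))\longrightarrow\pi_1(Y',y)\longrightarrow1
\]
is exact.
\end{lemma}

\begin{proof}
Surjectivity follows from the existence of $s$. It remains to show that a connected finite \'etale covering $T\to Y$ which has a section over $F$ is pulled back from $Y'$.

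Let $T\to Z\to Y'$ be the Stein factorization, formed on models of finite type and then perfected. The scheme $Z$ is normal and irreducible. Its points over $y'\in Y'(\BF)$ are the connected components of the preimage of $f^{-1}(y')$ in $T$. Each such component maps onto $f^{-1}(y')$, and therefore meets $s^*T$. So the finite \'etale $Y'$-scheme $s^*T$ maps onto $Z$. The function field of $Z$ is thus contained in that of a connected \'etale covering of $Y'$, and $Z$ is \'etale over $Y'$.

Now $T\to Y\times_{Y'}Z$ is a morphism of connected finite \'etale coverings of $Y$. The section over $F$ defines a point $z\in Z$, and this morphism has degree one over $F\times\{z\}$. Hence it is an isomorphism.
\end{proof}

Let $V$ have Witt index $d\ge1$. Fix a maximal totally isotropic subspace $W_0\subset V$, and let $x\in Y_V(\BF)$ be the point $W_0^\perp$. For a hyperplane $D\subset W_0$ put $C_D=Y_{D^\perp/D}$. These are the strata of dimension one through $x$. There are $(q^d-1)/(q-1)$ of them, and any two meet only in $x$.

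\begin{theorem}\label{pi1}
(i) The groups $\pi_1(C_D,x)$ inject into $\pi_1(Y_V,x)$, and they generate it topologically.

\smallskip\noindent
(ii) Let $0\neq e\in W_0$, and let $K_e$ be the closed subgroup generated by the $\pi_1(C_D,x)$ with $e\notin D$. Then $K_e$ is normal, and
\[
\pi_1(Y_V,x)=K_e\rtimes\pi_1(Y_{e^\perp/e},x).
\]

\noindent
(iii) The retractions $\rho_D$ define a surjection $\pi_1(Y_V,x)\to\prod_D\pi_1(C_D,x)$, which induces an isomorphism of the abelianizations.
\end{theorem}

\begin{proof}
We claim that
\begin{equation}\label{bouquet}
\rho_e^{-1}(x)=\bigcup_{e\notin D}C_D .
\end{equation}
If $e\notin D$ and $U\subset D^\perp$, then $(U\cap e^\perp)+\BF e\subset W_0^\perp$, so $\rho_e(U)=x$.

Conversely, let $U\ne x$ be a point of the fibre. Then $e\notin U$ and $U_e=W_0^\perp/e$. Passing to orthogonal complements, we find that $D=U^\perp\cap e^\perp$ is a complement of $\BF e$ in $W_{0,\BF}$. We have to show that $D$ is rational, for then $U\in C_D$. If $\Phi D\neq D$, then
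\[
e\in D+\Phi D\subset U^\perp+\Phi U^\perp .
\]
In case (I) the right hand side lies in $\Phi U$, which contradicts $e\notin U$. In case (R) we obtain $U\cap\Phi U\subset e^\perp$. Comparing dimensions gives $U\cap\Phi U=U\cap e^\perp=\Phi U\cap e^\perp$, that is, $D=\Phi D$. This proves \eqref{bouquet}.

The fundamental group of the curve \eqref{bouquet} is topologically generated by those of its components. By Corollary \ref{rho} and Proposition \ref{fibres}, Lemma \ref{exact} applies to $\rho_e$, and this gives (ii). Generation in (i) follows by induction on $d$. Injectivity holds because $\rho_D$ is a retraction.

For (iii), note that $\rho_D$ maps $C_{D'}$ to $x$ if $D'\ne D$. So $\pi_1(C_D,x)$ maps identically onto the corresponding factor of the product. Together with (i) this proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, iv)]
In case (R) the curves $C_D$ are projective lines, so every $\CN_\Lambda$ is simply connected by Theorem \ref{pi1}. Given a finite \'etale covering of $\CN$, its sets of sections over the $\CN_\Lambda$ form a local system on the poset $\CT$. This local system is constant, because the building is contractible. Compatible sections over the strata glue, and the covering is trivial.

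Now consider case (I). The Fermat curve of degree $p+1$ is supersingular, so it has no connected \'etale $\BZ/p$-covering. By Theorem \ref{pi1} we get $H^1_{\text{\'et}}(\CN_\Lambda,\BZ/p)=0$ for all $\Lambda$, and by part iii) of Theorem \ref{main} we get $H^1_{\text{\'et}}(\CN,\BZ/p)=0$. So the Galois group of a connected covering of $\CN$ has no non-trivial $p$-group as a quotient. Equivalently, it is generated by its elements of order prime to $p$.

Conversely, let $G$ be generated by elements $g_1,\dots,g_m$ of order prime to $p$. Let $L$ be the span of $n-3$ orthonormal vectors in $C$, and let $C'$ be its orthogonal complement. The members of $\CT_L$ are the lattices $L\oplus\Lambda'$, where $\Lambda'$ is a vertex lattice in $C'$. So $\CZ(L)$ is a union of Fermat curves, and its incidence graph is the tree of ${\rm SU}(C')$.

Choose $m$ of these curves. On the $i$-th one take a connected covering with group $\langle g_i\rangle$, and induce it to a $G$-torsor. Such a covering exists because the curve has positive genus. On all other curves take the trivial $G$-torsor. Now glue at the intersection points, using trivializations of the fibres which come from the given reductions to $\langle g_i\rangle$, respectively to the trivial group. The resulting torsor on $\CZ(L)$ has monodromy group $\langle g_1,\dots,g_m\rangle=G$, so it is connected. Its pullback under $r_L$ is a $G$-torsor on the connected scheme $\CN$ whose restriction to $\CZ(L)$ is connected. It is therefore connected.
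\end{proof}

\section{Applications to Shimura varieties}

Let $\CM^{ss}$ be as in the introduction. We use the uniformization theorem in the form given in \cite[\S7]{RTW} and \cite[\S6]{VW}. If the level away from $p$ is small enough, then $\CM^{ss}$ is a finite disjoint union of quotients $\Gamma\backslash\CN$. Here $\Gamma$ is a discrete torsion-free group of similitudes of $C$ with unit multiplier, and $\CN\to\Gamma\backslash\CN$ is a local isomorphism which is finite on each stratum.

\begin{proof}[Proof of Theorem \ref{global}]
(i) An element $g\in\Gamma$ commutes with $\tau$ and with the formation of duals. By \eqref{formula} we have $r_{gL}\circ g=g\circ r_L$. So $r_L$ descends to the quotients by $\Gamma_L$.

(ii) An irreducible component of $\CM^{ss}$ is the image of a maximal stratum $\CN_\Lambda$. The stabilizer of $\Lambda$ in $\Gamma$ is discrete, compact and torsion-free, hence trivial. So $\CN_\Lambda$ is finite and birational over the component, and it is the normalization. The claim was shown for $\CN_\Lambda$ in the proof of Theorem \ref{main}, ii). Note that the curves in question are isomorphic to their Frobenius twists.

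(iii) Let $B$ be a smooth projective connected curve with a non-constant morphism to $\Gamma\backslash\CN$. The pullback of $\CN$ is a $\Gamma$-torsor on $B$ which is locally trivial for the Zariski topology. It is trivial because $B$ is irreducible. So we obtain a non-constant morphism $B\to\CN$. By Theorem \ref{main}, ii), its composition with the retraction onto some Fermat curve is non-constant. Hence $B$ dominates a Frobenius twist of this curve, and its genus is at least $p(p-1)/2$. For $n\ge3$ there are strata of dimension one, and they attain the bound.
\end{proof}

\end{document}
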